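\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kar}{{\rm char}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{S}

\title{Chains of monomials and degree lower bounds for invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the exponential degree lower bounds of Derksen and Makam for invariants of cubic forms and of $3$-tensors. It rests on one explicit point, which is shown to be semistable by the Hilbert--Mumford criterion and Gaussian elimination. The degree of every homogeneous invariant that is nonzero at this point is then forced to be large by a one-line recurrence.

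The same argument treats forms and tensors in every characteristic, and it improves the known bounds. In dimension $m$, invariants of degree at least $m2^{m-1}/3$ are needed to define the null cone for pairs of cubic forms or pairs of tensors. A variant gives an exponential bound for a single form or tensor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation}
Throughout, $K$ is an algebraically closed field of arbitrary characteristic. Our subject is the degree needed to generate a ring of invariants, a question that has received much attention in Geometric Complexity Theory. The following example contains the whole idea of this paper.

\begin{theorem}\label{thm:example}
Let $V$ have basis $x_1,\dots,x_m$ with $m\geq 2$, and consider the pair of cubic forms
$$
v=\big(x_1^2x_2+x_2^2x_3+\dots+x_{m-1}^2x_m,\ \ x_m^3\big)\in \Sym^3(V)^{\oplus 2}.
$$
Some homogeneous $\SL(V)$-invariant of positive degree is nonzero at $v$, and every such invariant has degree at least $m2^{m-1}/3$.
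\end{theorem}

Exponential lower bounds for cubic forms and tensors are due to Derksen and Makam, first in characteristic zero \cite{DM-exp} and then in positive characteristic \cite{DM-poly}. They transfer a bound for a torus to the whole group by means of the Grosshans principle. For this they need a point whose orbit is closed and whose stabilizer is known. In \cite{DM-poly}, closedness comes from Kempf's theory of optimal subgroups, applied to an infinite family of maximal tori. The stabilizer is determined separately for forms and for tensors, in the latter case with Kruskal's uniqueness theorem.

Theorem~\ref{thm:example} shows that less information suffices. An invariant of the group is in particular an invariant of the diagonal torus, and this alone restricts its degree. It remains only to know that not all invariants vanish at the chosen point. So we have no need for closed orbits, stabilizers or a transfer principle.

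\section{Introduction and main results}

\subsection{Invariant theory}
Let $E$ be a rational representation of a connected reductive group $G$. The \emph{null cone} is the common zero set in $E$ of the homogeneous invariants of positive degree, and points outside it are \emph{semistable}. We write $\beta(G,E)$, $\beta_{\rm sep}(G,E)$ and $\sigma(G,E)$ for the least $d$ such that the homogeneous invariants of degrees $1,\dots,d$ respectively generate $K[E]^G$, separate the same points as $K[E]^G$, and define the null cone. Generators separate, and a separating set distinguishes each semistable point from $0$. Hence
\begin{equation}\label{eq:ineq}
\beta(G,E)\geq\beta_{\rm sep}(G,E)\geq\sigma(G,E).
\end{equation}
To prove $\sigma(G,E)\geq N$, it is enough to find a semistable point at which all homogeneous invariants of positive degree less than $N$ vanish.

A $1$-parameter subgroup $\lambda:K^*\to G$ \emph{destabilizes} $v\in E$ if $\lim_{t\to0}\lambda(t)v=0$. The main theorem uses just one result of geometric invariant theory, valid in every characteristic; see \cite[Theorem~2.1]{GIT} or \cite[Theorem~2.5.3]{DK}.

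\begin{theorem}[Hilbert--Mumford criterion]\label{thm:HM}
Every point of the null cone is destabilized by some $1$-parameter subgroup of $G$.
\end{theorem}

\subsection{Exponential degree lower bounds}
Let $V$ be a vector space of dimension $m\geq2$. From Section~\ref{sec:torus} on, we treat the following two actions together:
\begin{itemize}
\item \emph{cubic forms}: $G=\SL(V)$ and $R=\Sym^3(V)$;
\item \emph{tensors}: $G=\SL(V)\times\SL(V)\times\SL(V)$ and $R=V\otimes V\otimes V$.
\end{itemize}

\begin{theorem}\label{thm:main}
For both actions, in every characteristic and for every $r\geq2$,
$$
\beta(G,R^{\oplus r})\geq\beta_{\rm sep}(G,R^{\oplus r})\geq\sigma(G,R^{\oplus r})\geq \tfrac13\, m\,2^{m-1}.
$$
\end{theorem}

For $m=3n$, Theorems~2.8 and~2.9 of \cite{DM-poly} give $\beta(G,R^{\oplus3})\geq\frac23(4^n-1)$ for cubic forms if $\kar(K)\neq2$, and $\beta(G,R^{\oplus5})\geq4^n-1$ for tensors. Our bound equals $n2^{n-1}\cdot4^n\geq 4^n$, so Theorem~\ref{thm:main} contains both. (The results of \cite{DM-poly} on closed orbits are not used, and we do not reprove them.)

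With a few more lines, one copy of $R$ is enough.

\begin{theorem}\label{thm:single}
\leavevmode
\begin{enumerate}
\item For both actions, in every characteristic and for $m\geq5$, we have $\sigma(G,R)\geq\frac1{24}\,m\,2^{m/2}$.
\item If $\kar(K)\neq2$, then $\sigma(\SL(V),\Sym^3(V))\geq\frac13\,m\,2^{m-1}$.
\end{enumerate}
\end{theorem}

\subsection{Semistable points and earlier work}
Let $T$ be a maximal torus of $G$. A $1$-parameter subgroup $\mu$ of $T$ is \emph{regular} if it pairs nontrivially with every root. For diagonal matrices, this says that the exponents of $\mu$ are distinct within each factor $\SL(V)$. Our test for semistability is the following.

\begin{proposition}\label{prop:criterion}
Let $R$ be any rational representation of a connected reductive group $G$, and let $\mu$ be a regular $1$-parameter subgroup of $T$. Suppose that the entries of $v=(v_1,\dots,v_r)\in R^{\oplus r}$ satisfy $\mu(t)v_j=t^{e_j}v_j$ for some integers $e_j$. If $v$ lies in the null cone, then a $1$-parameter subgroup of $T$ destabilizes $v$.
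\end{proposition}

We claim no originality for this test. It is a version for tuples of Strassen's argument for tight and oblique tensors \cite{Strassen}, whose relation to semistability over arbitrary fields is discussed in \cite[Section~3]{CLZ}. The criteria in \cite{DK85} and \cite[Section~4]{DM-poly} are also closely related.

The other ingredients have precedents too. Weights that force exponents to grow geometrically are the source of the bounds in \cite{DM-exp}, and of the exponentially small weight margins in \cite{FR}. Divisibility conditions on the degrees of invariants, coming from the symmetries of a point, appear in \cite{BDP} for binary forms and in \cite{BI} as the degree period. Finally, the sum of the two forms in Theorem~\ref{thm:example} is a polynomial of chain type, familiar from singularity theory \cite{KS}. Our contribution is to combine these ideas at a point where each verification is immediate.

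\subsection{Organization}
Section~\ref{sec:torus} records what the diagonal torus tells us, and Section~\ref{sec:criterion} proves Proposition~\ref{prop:criterion}. Theorems~\ref{thm:example} and~\ref{thm:main} are proved in Section~\ref{sec:chains}. Section~\ref{sec:single}, which is not needed for them, proves Theorem~\ref{thm:single}.

\section{Torus actions on cubic forms and tensors}\label{sec:torus}
Fix a basis $x_1,\dots,x_m$ of $V$. Let $D\subseteq\SL(V)$ be the group of diagonal matrices. For cubic forms we take $T=D$. For tensors we take $T=D\times D\times D$, and embed $D$ in $T$ by $t\mapsto(t,t,t)$.

To a monomial $x^\alpha$ of degree $3$ we attach a vector $[x^\alpha]\in R$. For cubic forms it is $x^\alpha$ itself. For tensors it is the sum of the distinct basis tensors $x_i\otimes x_j\otimes x_l$ with $x_ix_jx_l=x^\alpha$. For instance,
$$
[x_1^2x_2]=x_1\otimes x_1\otimes x_2+x_1\otimes x_2\otimes x_1+x_2\otimes x_1\otimes x_1,\qquad [x_1^3]=x_1\otimes x_1\otimes x_1 .
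$$
In both cases, $t=\diag(t_1,\dots,t_m)\in D$ multiplies $[x^\alpha]$ by $t^\alpha$.

\begin{lemma}\label{lem:torus}
Let $A$ be a set of exponent vectors of cubic monomials, partitioned into possibly empty subsets $A_1,\dots,A_r$. Let $v=(v_1,\dots,v_r)\in R^{\oplus r}$, where $v_j=\sum_{\alpha\in A_j}[x^\alpha]$.
\begin{enumerate}
\item If a $1$-parameter subgroup of $T$ destabilizes $v$, then there is $s\in\Z^m$ with $\sum_is_i=0$ and $\langle\alpha,s\rangle>0$ for all $\alpha\in A$.
\item If a homogeneous invariant of degree $d$ is nonzero at $v$, then there are integers $c_\alpha\geq0$ with $\sum_{\alpha\in A}c_\alpha\alpha=(k,\dots,k)$, where $k=3d/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $1$-parameter subgroup has positive weight on each monomial or basis tensor that occurs in $v$. For cubic forms, let $s_i$ be its weight on $x_i$. For tensors, let $a_i,a_i',a_i''$ be its weights on $x_i$ in the three factors, and put $s_i=a_i+a'_i+a''_i$. If $x^\alpha=x_ix_jx_l$ with $\alpha\in A$, then $a_i+a'_j+a''_l$, $a_j+a'_l+a''_i$ and $a_l+a'_i+a''_j$ are positive, and their sum is $\langle\alpha,s\rangle$.

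(2) Evaluate the invariant at the point with entries $\sum_{\alpha\in A_j}z_\alpha[x^\alpha]$. The result is a nonzero homogeneous polynomial of degree $d$ in the variables $z_\alpha$. It is unchanged by the substitution $z_\alpha\mapsto t^\alpha z_\alpha$ for $t\in D$, and therefore so is each of its monomials. Let $\prod z_\alpha^{c_\alpha}$ be one of them. Then $t^{\sum c_\alpha\alpha}=1$ for all $t\in D$. As $K$ is infinite, the $m$ coordinates of $\sum c_\alpha\alpha$ are equal, and they add up to $3d$.
\end{proof}

\section{A criterion for semistability}\label{sec:criterion}
We use the Bruhat decomposition in the following form \cite[14.12]{Borel}: if $B$ and $B'$ are Borel subgroups containing $T$, and $U$ is the unipotent radical of $B'$, then $G=B\,N_G(T)\,U$. For $\SL(V)$ this is Gaussian elimination, with rows and columns processed in two prescribed orders.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
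Every $1$-parameter subgroup is conjugate to one in $T$. So Theorem~\ref{thm:HM} gives $g\in G$ and a $1$-parameter subgroup $\lambda$ of $T$ such that all $gv_j$ lie in $R_+$, the sum of the weight spaces on which $\lambda$ has positive weight. The subspace $R_+$ is stable under a Borel subgroup $B\supseteq T$, namely any one whose roots are nonnegative on $\lambda$.

Since $\mu$ is regular, the roots that are positive on $\mu$ define a second Borel subgroup. Every element $u$ of its unipotent radical $U$ satisfies $\lim_{t\to0}\mu(t)u\mu(t)^{-1}=1$. Write $g=bwu$ with $b\in B$, $w\in N_G(T)$ and $u\in U$. Then $uv_j\in w^{-1}R_+$. This subspace is $T$-stable, so it contains
$$
t^{-e_j}\mu(t)\,uv_j=\mu(t)u\mu(t)^{-1}v_j
$$
for every $t\in K^*$. It therefore contains the limit as $t\to0$, which is $v_j$. Thus $w^{-1}\lambda w$, a $1$-parameter subgroup of $T$, destabilizes $v$.
\end{proof}

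\section{Degree lower bounds via chains}\label{sec:chains}
For $r\geq2$, consider the point
$$
v=\Big(\sum_{i=1}^{m-1}[x_i^2x_{i+1}],\ \ [x_m^3],\ \ 0,\dots,0\Big)\in R^{\oplus r}.
$$

\begin{lemma}\label{lem:semistable}
The point $v$ is semistable.
\end{lemma}

\begin{proof}
Define $\mu:K^*\to D$ by $\mu(t)x_i=t^{m(-2)^i-h}x_i$, where $h=\sum_{i=1}^m(-2)^i$. The exponents are distinct, so $\mu$ is regular. Each $[x_i^2x_{i+1}]$ has weight $-3h$, so every entry of $v$ is a weight vector for $\mu$.

Suppose that $v$ is in the null cone. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:torus}(1), there are integers $s_1,\dots,s_m$ with sum zero such that
$$
2s_i+s_{i+1}>0\quad(i<m),\qquad s_m>0 .
$$
If $s_i\leq0$, then $i<m$ and $s_i+s_{i+1}\geq2s_i+s_{i+1}>0$; in particular $s_{i+1}>0$. Grouping each nonpositive term with its successor, we see that $\sum_is_i>0$, a contradiction.
\end{proof}

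\begin{lemma}\label{lem:degree}
If a homogeneous invariant of degree $d$ is nonzero at $v$, then $m2^{m-1}$ divides $3d$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:torus}(2). Let $c_i$ be the integer attached to $x_i^2x_{i+1}$, and put $c_0=0$. For $1\leq i<m$, the $i$th coordinate gives $c_{i-1}+2c_i=k$, that is,
\begin{equation}\label{eq:recurrence}
k-3c_{i-1}=-2\,(k-3c_i).
\end{equation}
Hence $3d/m=k=(-2)^{m-1}(k-3c_{m-1})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:example} and~\ref{thm:main}]
By Lemma~\ref{lem:semistable}, the point $v$ is semistable. By Lemma~\ref{lem:degree}, all homogeneous invariants of positive degree less than $m2^{m-1}/3$ vanish at $v$. This is Theorem~\ref{thm:example} in the case of two cubic forms. In general it gives $\sigma(G,R^{\oplus r})\geq m2^{m-1}/3$, and \eqref{eq:ineq} completes the proof.
\end{proof}

\section{Degree lower bounds for a single form or tensor}\label{sec:single}
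We needed a second copy of $R$ only because $x_m^3$ and the chain have different weights for $\mu$. This can be avoided by joining two chains with opposite weights.

\begin{proof}[Proof of Theorem~\ref{thm:single}(1)]
First let $m=2n+1$, and name the basis vectors $x_1,\dots,x_n$, $y_1,\dots,y_n$, $z$. Put
$$
f=\sum_{i=1}^{n-1}\big([x_i^2x_{i+1}]+[y_i^2y_{i+1}]\big)+[x_ny_nz]+[z^3]\in R.
$$
Let $\mu:K^*\to D$ have weight $(-2)^i$ on $x_i$, weight $-(-2)^i$ on $y_i$, and weight $0$ on $z$. Then $\mu$ is regular and fixes $f$.

The numbers $\gamma_i=\frac13\big(1-(-\frac12)^i\big)$ satisfy $\gamma_0=0$, $0\leq\gamma_i\leq\frac12$ and $\gamma_{i-1}+2\gamma_i=1$. Give the coefficient $\gamma_i$ to $x_i^2x_{i+1}$ and to $y_i^2y_{i+1}$, the coefficient $1-\gamma_{n-1}$ to $x_ny_nz$, and the coefficient $\gamma_{n-1}/3$ to $z^3$. This expresses $(1,\dots,1)$ as a nonnegative combination of the exponent vectors of $f$. So no vector $s$ as in Lemma~\ref{lem:torus}(1) exists, and $f$ is semistable by Proposition~\ref{prop:criterion}.

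Suppose that a homogeneous invariant of degree $d>0$ is nonzero at $f$. In Lemma~\ref{lem:torus}(2), the coordinates belonging to $x_1,\dots,x_{n-1}$ give \eqref{eq:recurrence} for $1\leq i<n$. Hence $2^{n-1}$ divides $3d/m$, and $d\geq m2^{n-1}/3$.

For even $m$, write $m=2n+4$, take three further basis vectors $u_1,u_2,u_3$, and add $[u_1u_2u_3]$ to $f$. Let $\mu$ have weights $3,6,-9$ on the new vectors, and give the new monomial the coefficient $1$. The argument is unchanged. In both cases $n\geq m/2-2$, which gives the stated bound.
\end{proof}

For the second part we use the discriminant. In every characteristic, this is a homogeneous invariant of positive degree on $\Sym^3(V)$ that is nonzero exactly at the forms defining smooth hypersurfaces; see \cite[Proposition~4.2]{GIT} and \cite{Demazure}.

\begin{proof}[Proof of Theorem~\ref{thm:single}(2)]
Let $f=x_1^2x_2+\dots+x_{m-1}^2x_m+x_m^3$. Suppose that $f$ and its partial derivatives vanish at a point $p\neq0$, and let $p_i$ be the first nonzero coordinate of $p$. If $i=m$, then $f(p)=p_m^3\neq0$. If $i<m$, then $0=\partial_if(p)=2p_ip_{i+1}$ forces $p_{i+1}=0$, and so $\partial_{i+1}f(p)=p_i^2\neq0$. Both cases are contradictory. Thus the discriminant is nonzero at $f$, and $f$ is semistable. The proof of Lemma~\ref{lem:degree} depends only on the set of monomials that occur, so it applies to $f$ as well.
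\end{proof}

\end{document}
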